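\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}[1]{\mathcal{D}(#1)}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A short proof of the vanishing relaxation limit for the\\
Jordan--Moore--Gibson--Thompson equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Jordan--Moore--Gibson--Thompson (JMGT) equation models nonlinear sound waves
in a medium with thermal relaxation time $\tau>0$. Bongarti, Charoenphon and
Lasiecka proved that, as $\tau\to0$, its solutions converge to those of the
Westervelt equation strongly in $H^2\times H^1$, uniformly for $t\geq0$. For
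smoother data they obtained the rate $\sqrt\tau$ on bounded time intervals. The
data need to be small only in a lower norm. We give a short, self-contained proof
of this theorem and of the accompanying decay estimates. One linear estimate
yields a contraction on a ball of $L^2((0,\infty)\times\Omega)$ that does not
depend on $\tau$, the value $\tau=0$ included. Strong convergence then reduces to
a statement about linear ordinary differential equations. The rate takes one more
energy identity, and it holds on the whole half-line.
\end{abstract}

\section{Introduction}

At the intensities used in medical and industrial ultrasound, the acoustic
pressure $u$ no longer obeys a linear wave equation. A classical model is the
Westervelt equation
\begin{equation}\label{West}
(1-2ku)u_{tt}-c^2\Delta u-\delta\Delta u_t=2k(u_t)^2,
\end{equation}
where $c>0$ is the speed of sound, $\delta>0$ is its diffusivity and $k$ measures
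the nonlinearity. This equation is of parabolic type. If the heat flux relaxes
over a time $\tau>0$, according to the Maxwell--Cattaneo law, one obtains instead
the JMGT equation \cite{Jordan}
\begin{equation}\label{JMGT}
\tau u_{ttt}+(1-2ku)u_{tt}-c^2\Delta u-b\Delta u_t=2k(u_t)^2,
\qquad b=\delta+\tau c^2,
\end{equation}
which is of hyperbolic type. The limit $\tau\to0$ is singular: the type of the
equation changes and an initial condition is lost. Bongarti, Charoenphon and
Lasiecka \cite{BCL} showed that the solutions nevertheless converge in the norm of
the phase space. Our purpose is to give a simpler proof of their theorem.

\subsection{The model and related literature}

Let $\Omega\subset\mathbb{R}^n$, $n=2,3$, be a bounded domain of class $C^2$, and
let $A=-\Delta$ with $\D{A}=H^2(\Omega)\cap H^1_0(\Omega)$, so that
$\D{A^{1/2}}=H^1_0(\Omega)$. Fix any $\tau_0>0$. We treat \eqref{West} and
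\eqref{JMGT} as one family, indexed by $\tau\in[0,\tau_0]$:
\begin{equation}\label{eq}
L_\tau u:=\tau u_{ttt}+u_{tt}+c^2Au+bAu_t=k(u^2)_{tt}.
\end{equation}

\noindent\textbf{Notation:} $\|\cdot\|_p$ is the norm of $L^p(\Omega)$ and
$(\cdot,\cdot)$ is the inner product of $L^2(\Omega)$. We set
$Q=(0,\infty)\times\Omega$ and write $\|\cdot\|_Q$ for the norm of $L^2(Q)$.
Suprema in $t$ are taken over $[0,\infty)$. The symbol $\lesssim$ hides a constant
that depends only on $\Omega,c,\delta,k,\tau_0$.

\medskip
The phase spaces are those of \cite{BCL}. For $U_0=(u_0,u_1,u_2)$,
\begin{align*}
\HH_0&=H_0^1\times H_0^1\times L^2,&
\|U_0\|_{\HH_0^\tau}^2&=\|\nabla u_0\|_2^2+\|\nabla u_1\|_2^2+\tau\|u_2\|_2^2,\\
\HH_1&=\D{A}\times H_0^1\times L^2,&
\|U_0\|_{\HH_1^\tau}^2&=\|Au_0\|_2^2+\|\nabla u_1\|_2^2+\tau\|u_2\|_2^2,\\
\HH_2&=\D{A}\times\D{A}\times H_0^1,&
\|U_0\|_{\HH_2^\tau}^2&=\|Au_0\|_2^2+\|Au_1\|_2^2+\tau\|\nabla u_2\|_2^2.
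\end{align*}
The unweighted norm $\|\cdot\|_{\HH_i}$ has $1$ in place of $\tau$. We put
$PU_0=(u_0,u_1)$. When $\tau=0$, third components are ignored.

\begin{definition}
Let $U_0\in\HH_1$. A solution of \eqref{eq}, or of $L_\tau u=f$, on $[0,T]$ is a
function
\[
u\in C([0,T];\D{A})\cap C^1([0,T];H^1_0)\cap H^2(0,T;L^2),
\qquad \tau u_{tt}\in C([0,T];L^2),
\]
which satisfies the equation in the sense of distributions and has
$(u,u_t,\tau u_{tt})(0)=(u_0,u_1,\tau u_2)$. A global solution is a solution on
every $[0,T]$. We write $U=(u,u_t,u_{tt})$.
\end{definition}

For $\tau>0$ these are the mild solutions in $\HH_1$ used in \cite{BCL}. Indeed,
both notions say that $U$ is continuous in $\HH_1$ and that the coefficients of
$u$ in an eigenbasis of $A$ solve the corresponding scalar equations.

Put $\|\phi\|_M=\|\phi\|_\infty+\|\nabla\phi\|_3$. Elliptic regularity, Agmon's
inequality $\|\phi\|_\infty^2\lesssim\|\phi\|_{H^1}\|\phi\|_{H^2}$, the embedding
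$H^1\subset L^6$ and H\"older's inequality give
\begin{equation}\label{agmon}
\|\phi\|_M\lesssim\|\nabla\phi\|_2^{1/2}\|A\phi\|_2^{1/2}\lesssim\|A\phi\|_2,
\qquad \phi\in\D{A},
\end{equation}
and, for $\phi,\psi\in H_0^1$ and $m\in L^\infty\cap W^{1,3}$,
\begin{equation}\label{holder}
\|\phi\psi\|_2\lesssim\|\nabla\phi\|_2\|\nabla\psi\|_2,\qquad
m\phi\in H^1_0,\qquad
\|\nabla(m\phi)\|_2\lesssim\|m\|_M\|\nabla\phi\|_2 .
\end{equation}
We use these standard inequalities freely. No earlier result on \eqref{West} or
\eqref{JMGT} is assumed.

For fixed $\tau>0$, wellposedness and decay were established in \cite{KLM,MMT} for
the linear equation and in \cite{KLP} for the nonlinear one. For $\tau=0$ see
\cite{KL,MW}. Kaltenbacher and Nikoli\'c \cite{KN} obtained weak star convergence
as $\tau\to0$ for the equation in potential form. Strong convergence was proved in
\cite{BCLlin} for the linear homogeneous equation and in \cite{BCL} for
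\eqref{eq}. Later work treats nonlocal versions of the model \cite{KN2,N1} and
gives rates linear in $\tau$, in weaker norms and on bounded time intervals, for
exact \cite{N1} and semidiscrete \cite{N2} solutions. A recent survey is \cite{K}.

The proof in \cite{BCL} starts from nonlinear multiplier estimates at three levels
of regularity, closed by barrier arguments. It also needs a local theory in
$\HH_2$, a separate analysis of \eqref{West}, and a bound on $u_{ttt}$ drawn from
the differentiated equation. Gronwall's inequality then gives the rate. Strong
convergence is deduced from the rate, by approximating the data of the nonlinear
problems and using the decay to handle large times.

We replace this chain by one linear estimate and one contraction, whose unknown is
the right-hand side of \eqref{eq}. Three observations make this possible.
\begin{enumerate}
\item The solution of $L_\tau u=f$ is $e^{-c^2t/b}u_0$ plus a remainder that is
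bounded in $\D{A}$ by the \emph{lowest} norm of the data and by $\|f\|_Q$,
uniformly in $\tau\geq0$. So smallness does not have to be propagated through
nonlinear energy estimates.
\item The contraction is uniform in $\tau$ on the whole half-line. So the
nonlinear error is bounded by a linear error with a fixed source, and strong
convergence needs neither $\HH_2$, nor the rate, nor the nonlinear decay estimates.
\item For the rate, $\tau u_{ttt}$ can be integrated by parts in time. So no
uniform bound on $u_{ttt}$ is required.
\end{enumerate}

The individual tools are known. The energy identity for $u_t+c^2b^{-1}u$ comes
from \cite{KLM,MMT,KLP}, and the variable $u+\tau u_t$ is used in \cite{PS,K}.
Bucci and Pandolfi \cite{BP} noted that linear solutions contain a multiple of
$u_0$ which is neither smoothed nor propagated. Uniform estimates for a linearized
problem are combined with a fixed point in \cite{KN,KN2}, on bounded time
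intervals. The whole nonlinearity is treated as a source in the fixed point
arguments of \cite{K} and of the appendix to \cite{BCL}, with bounds that depend
on $\tau$. For $\tau=0$ our scheme is in the spirit of the maximal regularity
approach of \cite{MW}. From \cite{BCL} we take the use of \eqref{agmon} to exploit
smallness in $\HH_0$, and the multiplier used for the rate.

\subsection{Main results}

There are constants $\eps,\omega,C>0$, depending only on
$\Omega,c,\delta,k,\tau_0$, for which the three theorems below hold. The only
smallness condition is
\begin{equation}\label{small}
\|U_0\|_{\HH_0^\tau}+\|u_0\|_M\leq\eps .
\end{equation}
If it holds for one value of $\tau$, then it holds for all smaller values,
including $0$.

\begin{theorem}\label{thm1}
Let $\tau\in[0,\tau_0]$ and let $U_0\in\HH_1$ satisfy \eqref{small}. Then
\eqref{eq} has a global solution $u^\tau$, unique on every interval $[0,T]$, and
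\[
\|U^\tau(t)\|_{\HH_1^\tau}^2\leq Ce^{-\omega t}\|U_0\|_{\HH_1^\tau}^2,
\qquad t\geq0.
\]
\end{theorem}

\begin{theorem}\label{thm2}
If in addition $U_0\in\HH_2$, then
\[
\|U^\tau(t)\|_{\HH_2^\tau}^2\leq Ce^{-\omega t}\|U_0\|_{\HH_2^\tau}^2,
\qquad t\geq0.
\]
\end{theorem}

The main theorem compares the JMGT flow
$U^\tau(t,U_0)=(u^\tau,u^\tau_t,u^\tau_{tt})(t)$ with the Westervelt flow
$U^0(t,PU_0)=(u^0,u^0_t)(t)$.

\begin{theorem}\label{thm3}\leavevmode
\begin{enumerate}
\item[\rm a)] \textup{\textbf{[Rate of convergence]}} Let $\tau\in(0,\tau_0]$ and
let $U_0\in\HH_2$ satisfy \eqref{small}. Then
\[
\sup_{t\geq0}\|PU^\tau(t,U_0)-U^0(t,PU_0)\|_{\D{A}\times\D{A^{1/2}}}^2
\leq C\tau\|U_0\|_{\HH_2^\tau}^2 .
\]
\item[\rm b)] \textup{\textbf{[Strong convergence]}} Let $U_0\in\HH_1$ satisfy
\eqref{small} for some $\tau>0$. Then
\[
\sup_{t\geq0}\|PU^\tau(t,U_0)-U^0(t,PU_0)\|_{\D{A}\times\D{A^{1/2}}}\to0
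\qquad\text{as }\tau\to0 .
\]
\end{enumerate}
\end{theorem}

\begin{rmk}
These statements contain Theorems 1.5--1.7 of \cite{BCL} (arXiv numbering). The
hypotheses there are $\|U_0\|_{\HH_i^\tau}\leq r$, with $i=1$ or $2$ and $r$
arbitrary, and $\|U_0\|_{\HH_0^\tau}\leq\rho$, with $\rho=\rho(r)$ small. By
\eqref{agmon}, the left side of \eqref{small} is then
$\lesssim\rho+\sqrt{\rho r}$, so \eqref{small} holds for a suitable $\rho(r)$
independent of $\tau$. In \cite{BCL}, part a) is stated on $[0,T]$ with a constant
$C_T$. Here the constant depends on neither $T$ nor $r$.
\end{rmk}

In the proofs, $\eps\in(0,1]$ is decreased finitely many times. The constants
hidden in $\lesssim$ do not depend on it.

\section{Uniform (in $\tau$) wellposedness and decay in $\HH_1^\tau$
-- proof of Theorem \ref{thm1}}\label{sec2}

We measure trajectories by
\[
\|u\|_{i,\tau}^2=\sup_t\|U(t)\|_{\HH_i^\tau}^2
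+\int_0^\infty\|U(t)\|_{\HH_i}^2\,dt,\qquad i=1,2.
\]
The norm under the integral carries no weight. The quantity that will be small is
\[
[u]=\sup_t\mu(t)+\|\mu\|_{L^2(0,\infty)}+\|u_{tt}\|_Q,
\qquad\text{where }\mu(t)=\|u(t)\|_M+\|\nabla u_t(t)\|_2 .
\]
By \eqref{agmon}, $[u]\lesssim\|u\|_{1,0}\leq\|u\|_{1,\tau}$. Since
$(uv)_{tt}=uv_{tt}+2u_tv_t+u_{tt}v$, the first inequality in \eqref{holder} gives
\begin{equation}\label{prod}
\|(uv)_{tt}\|_Q\lesssim[u]\,[v].
\end{equation}
The proof has three steps: the linear estimate, the contraction, and the decay.

\medskip
\noindent\textbf{Step 1: the linear estimate.}

\begin{lemma}\label{lin}
Let $\tau\in[0,\tau_0]$, $U_0\in\HH_1$ and $f\in L^2(Q)$. The equation
$L_\tau u=f$ with data $U_0$ has a global solution $u=S_\tau(U_0,f)$, unique on
every $[0,T]$, and
\begin{align}
\|u\|_{1,\tau}&\lesssim\|U_0\|_{\HH_1^\tau}+\|f\|_Q,\label{lin1}\\
[u]&\lesssim\|U_0\|_{\HH_0^\tau}+\|u_0\|_M+\|f\|_Q.\label{lin0}
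\end{align}
\end{lemma}

\begin{proof}
Assume first that $u_0,u_1,u_2$ and the values of $f$ lie in the span of finitely
many eigenfunctions of $A$. The equation is then a linear ODE. Put $\beta=c^2/b$
and $\gamma=1-\tau\beta=\delta/b$. The numbers $b,\beta,\gamma$ are bounded above
and away from zero for $\tau\in[0,\tau_0]$. In the variables
\[
z=u_t+\beta u,\qquad w=u+\tau u_t,\qquad q=\tau u_{tt}+bAu,
\]
the equation takes each of the three forms
\begin{equation}\label{forms}
\tau z_{tt}+bAz+\gamma u_{tt}=f,\qquad
w_{tt}+c^2Aw+\delta Au_t=f,\qquad
q_t+\beta q+\gamma u_{tt}=f .
\end{equation}
Test the first with $z_t$, test the second with $w_t$, and add:
\[
\tfrac12E'+\gamma\|u_{tt}\|_2^2+\delta\|\nabla u_t\|_2^2
=\big(f,(1+\tau)u_{tt}+(1+\beta)u_t\big),
\]
where
\[
E=\tau\|z_t\|_2^2+b\|\nabla z\|_2^2+\gamma\beta\|u_t\|_2^2
+\|w_t\|_2^2+c^2\|\nabla w\|_2^2+\delta\tau\|\nabla u_t\|_2^2 .
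\]
Since $\gamma u=w-\tau z$, $\gamma u_t=z-\beta w$ and $u_{tt}=z_t-\beta u_t$, the
energy $E$ is equivalent to $\|U\|_{\HH_0^\tau}^2$, uniformly in $\tau$. The
inequalities of Young and Poincar\'e therefore give
\begin{equation}\label{energy}
\sup_t\|U(t)\|_{\HH_0^\tau}+\|u_{tt}\|_Q+\|\nabla u_t\|_Q
\lesssim\|U_0\|_{\HH_0^\tau}+\|f\|_Q .
\end{equation}
Now solve the third equation in \eqref{forms} for $q$. In terms of
$y=u-e^{-\beta t}u_0$, the result is
\[
bAy(t)=\tau\big(e^{-\beta t}u_2-u_{tt}(t)\big)
+\int_0^te^{-\beta(t-s)}(f-\gamma u_{tt})(s)\,ds .
\]
Convolution with $e^{-\beta t}$ maps $L^2(0,\infty)$ boundedly into
$L^2\cap L^\infty$. Hence, by \eqref{energy},
\begin{equation}\label{rem}
\sup_t\|Ay(t)\|_2+\|Ay\|_Q\lesssim\|U_0\|_{\HH_0^\tau}+\|f\|_Q .
\end{equation}
As $u=e^{-\beta t}u_0+y$ and $\|y\|_M\lesssim\|Ay\|_2$, the bounds \eqref{energy}
and \eqref{rem} imply \eqref{lin1} and \eqref{lin0}.

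For general $(U_0,f)$, truncate the eigenfunction expansions. By \eqref{lin1} the
corresponding solutions form a Cauchy sequence for $\|\cdot\|_{1,\tau}$. The limit
is a solution and obeys the same bounds. Uniqueness holds because each coefficient
of a solution solves a scalar linear ODE.
\end{proof}

\noindent\textbf{Step 2: the contraction.}
Assume \eqref{small}. On the ball $B=\{f\in L^2(Q):\|f\|_Q\leq\eps\}$ define
\[
\Phi_\tau(f)=k(u^2)_{tt},\qquad\text{where } u=S_\tau(U_0,f).
\]
Let $f,\tilde f\in B$, with corresponding solutions $u,\tilde u$. By \eqref{lin0},
$[u]+[\tilde u]\lesssim\eps$ and $[u-\tilde u]\lesssim\|f-\tilde f\|_Q$. Applying
\eqref{prod} to $u^2$ and to $(u+\tilde u)(u-\tilde u)$, we get
\[
\|\Phi_\tau(f)\|_Q\lesssim\eps^2,\qquad
\|\Phi_\tau(f)-\Phi_\tau(\tilde f)\|_Q\lesssim\eps\|f-\tilde f\|_Q .
\]
For small $\eps$, then, $\Phi_\tau$ is a contraction of $B$ into itself. Let
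$f^\tau$ be its fixed point. The function $u^\tau=S_\tau(U_0,f^\tau)$ is a global
solution of \eqref{eq}, and
\begin{equation}\label{usmall}
[u^\tau]\lesssim\eps,\qquad\|u^\tau\|_{1,\tau}<\infty .
\end{equation}

For uniqueness, let $u^\tau+x$ be any solution on $[0,T]$ with the same data. Let
$[0,s]$ be the largest initial interval on which $x$ vanishes, and suppose $s<T$.
On $I=[s,s+h]$ we have $L_\tau x=k((2u^\tau+x)x)_{tt}$, with zero data at time
$s$. Write $[\,\cdot\,]_I$ for $[\,\cdot\,]$ with time restricted to $I$. Extending
the source by zero and using \eqref{lin0} and \eqref{prod} on $I$, we find
$[x]_I\lesssim(\eps+[x]_I)[x]_I$. Since $[x]_I\to0$ as $h\to0$ and $\eps$ is
small, $x$ vanishes on $I$ for small $h$. This contradicts the choice of $s$.

\medskip
\noindent\textbf{Step 3: decay.}
For $s\geq0$, the translate $v=u^\tau(s+\cdot)$ solves \eqref{eq} with data
$U^\tau(s)$, and $[v]\leq[u^\tau]\lesssim\eps$. By \eqref{lin1} and \eqref{prod},
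\begin{equation}\label{shift}
\|v\|_{1,\tau}\lesssim\|U^\tau(s)\|_{\HH_1^\tau}+\eps\|v\|_{1,\tau}.
\end{equation}
The last term is finite and can be absorbed. Thus
$\mathcal E(t)=\|U^\tau(t)\|_{\HH_1^\tau}^2$ satisfies
\[
\sup_{t\geq s}\mathcal E(t)+\int_s^\infty\mathcal E(t)\,dt\leq K\mathcal E(s),
\qquad s\geq0,
\]
with $K$ depending only on $\Omega,c,\delta,k,\tau_0$. We finish with Datko's
classical argument \cite{Datko}. For $\ell=2K^2$,
\[
\ell\,\mathcal E(s+\ell)\leq K\int_s^{s+\ell}\mathcal E(t)\,dt
\leq K^2\mathcal E(s).
\]
So $\mathcal E(s+\ell)\leq\frac12\mathcal E(s)$, and therefore
$\mathcal E(t)\leq2K\,2^{-t/\ell}\mathcal E(0)$. \qed

\section{Uniform (in $\tau$) regularity and decay in $\HH_2^\tau$
-- proof of Theorem \ref{thm2}}\label{sec3}

Let $U_0\in\HH_2$, $f\in L^2(0,\infty;H_0^1)$ and $u=S_\tau(U_0,f)$. Apply
\eqref{energy} to $A^{1/2}u$ and bound $\|Au\|_Q$ by \eqref{lin1}, first for
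truncated expansions and then in the limit. This gives
\begin{equation}\label{lin2}
\|u\|_{2,\tau}\lesssim\|U_0\|_{\HH_2^\tau}+\|\nabla f\|_Q ,
\end{equation}
and shows that $U$ is continuous in $t$ with respect to $\|\cdot\|_{\HH_2^\tau}$.
By \eqref{agmon} and \eqref{holder}, the function $(u^2)_{tt}=2uu_{tt}+2u_t^2$
takes values in $H^1_0$, with
$\|\nabla(u^2)_{tt}\|_2\lesssim\|u\|_M\|\nabla u_{tt}\|_2+\|\nabla u_t\|_2\|Au_t\|_2$.
Hence
\begin{equation}\label{prod2}
\|\nabla(u^2)_{tt}\|_Q\lesssim[u]\,\|u\|_{2,\tau}.
\end{equation}

Now assume \eqref{small}, put $R=\|U_0\|_{\HH_2^\tau}$, and consider
\[
B'=\{f\in B\cap L^2(0,\infty;H^1_0):\|\nabla f\|_Q\leq R\}.
\]
This set contains $0$. It is closed in $L^2(Q)$, by weak compactness of closed
balls in $L^2(0,\infty;H_0^1)$. For $f\in B'$, the bounds \eqref{lin0},
\eqref{lin2} and \eqref{prod2} give $\|\nabla\Phi_\tau(f)\|_Q\lesssim\eps R$. So
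$\Phi_\tau$ maps $B'$ into itself when $\eps$ is small, and its fixed point
$f^\tau$ lies in $B'$. By \eqref{lin2},
\begin{equation}\label{high}
\|u^\tau\|_{2,\tau}\lesssim\|U_0\|_{\HH_2^\tau},\qquad\tau\in[0,\tau_0].
\end{equation}
Finally, \eqref{lin2} and \eqref{prod2} give \eqref{shift} with the index $2$ in
place of $1$. The decay follows exactly as in Step 3. \qed

\section{Convergence rate and strong convergence
-- proof of Theorem \ref{thm3}}\label{sec4}

The two parts are proved independently, and part b) uses only Steps 1 and 2 of
Section \ref{sec2}. In both parts we write $u=u^\tau$, $v=u^0$ and $x=u-v$. Then
$x(0)=x_t(0)=0$, and $[u]+[v]\lesssim\eps$ by \eqref{usmall}.

\begin{proof}[\bf Proof of part a)]
Put $R=\|U_0\|_{\HH_2^\tau}$. By \eqref{high}, applied with $\tau$ and with $0$,
\begin{equation}\label{uv}
\|u\|_{2,\tau}+\|v\|_{2,0}\lesssim R .
\end{equation}
In particular $x\in H^1(0,\infty;\D{A})\cap H^2(0,\infty;H_0^1)$, and \eqref{eq}
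shows that $u_{ttt}\in L^2(Q)$ for each $\tau>0$. It suffices to prove
$N^2\lesssim\tau R^2$ for the finite quantity
\[
N=\sup_t\|Ax(t)\|_2+\sup_t\|\nabla x_t(t)\|_2+\|Ax_t\|_Q .
\]

Subtracting \eqref{West} from \eqref{JMGT} gives
\[
(1-2kv)x_{tt}+c^2Ax+\delta Ax_t
=2k\big(xu_{tt}+(u_t+v_t)x_t\big)-\tau c^2Au_t-\tau u_{ttt}.
\]
For small $\eps$ we have $|2kv|\leq\frac12$. Then $\theta=(1-2kv)^{-1}$ satisfies
$\|\theta\|_M\lesssim1$, $|1-\theta|\lesssim|v|$ and $|\theta_t|\lesssim|v_t|$.
After multiplication by $\theta$, the equation reads
\begin{equation}\label{diff}
x_{tt}+c^2Ax+\delta Ax_t=F-g_t,
\end{equation}
where $g=\tau\theta u_{tt}$ and
\[
F=(1-\theta)(c^2Ax+\delta Ax_t)+2k\theta\big(xu_{tt}+(u_t+v_t)x_t\big)
+\tau\big(\theta_tu_{tt}-c^2\theta Au_t\big).
\]
By \eqref{agmon} and \eqref{holder}, at almost every time,
\begin{align*}
\|F\|_2\lesssim{}&\big(\|v\|_\infty+\|u_{tt}\|_2\big)\|Ax\|_2
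+\|\nabla(u_t+v_t)\|_2\|\nabla x_t\|_2+\|v\|_\infty\|Ax_t\|_2\\
&+\tau\big(\|\nabla v_t\|_2\|\nabla u_{tt}\|_2+\|Au_t\|_2\big).
\end{align*}
The coefficients of $\|Ax\|_2$ and $\|\nabla x_t\|_2$ are $\lesssim\eps$ in
$L^2(0,\infty)$, while $\|v\|_\infty+\|\nabla v_t\|_2\lesssim\eps$ at all times.
Also $\|\nabla g\|_2\lesssim\tau\|\nabla u_{tt}\|_2$ by \eqref{holder}. With
\eqref{uv}, we obtain
\begin{equation}\label{Fg}
\|F\|_Q\lesssim\eps N+\tau R,\qquad
\sup_t\|\nabla g(t)\|_2\lesssim\sqrt\tau R,\qquad
\|\nabla g\|_Q\lesssim\tau R .
\end{equation}

Test \eqref{diff} with $Ax_t$, and integrate the term containing $g_t$ by parts in
time:
\begin{multline*}
\frac12\|\nabla x_t(t)\|_2^2+\frac{c^2}2\|Ax(t)\|_2^2
+\delta\int_0^t\|Ax_t\|_2^2\,ds\\
=\int_0^t(F,Ax_t)\,ds-\big(\nabla g(t),\nabla x_t(t)\big)
+\int_0^t(\nabla g,\nabla x_{tt})\,ds .
\end{multline*}
There is no contribution from time $0$, because $x(0)=x_t(0)=0$. The identity
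holds for each eigenmode, and the modes can be summed by the Cauchy--Schwarz
inequality, \eqref{uv} and \eqref{Fg}. In the last integral we need only the bound
$\|\nabla x_{tt}\|_Q\lesssim R$ from \eqref{uv}. Thus \eqref{Fg} yields
\[
N^2\lesssim(\eps N+\tau R)N+\sqrt\tau RN+\tau R^2 .
\]
For small $\eps$, Young's inequality and $\tau\leq\tau_0$ give
$N^2\lesssim\tau R^2$.
\end{proof}

For part b) we first treat the linear equation with a fixed source.

\begin{lemma}\label{linconv}
If $U_0\in\HH_1$ and $f\in L^2(Q)$, then
$\|S_\tau(U_0,f)-S_0(U_0,f)\|_{1,0}\to0$ as $\tau\to0$.
\end{lemma}

\begin{proof}
The maps $S_\tau$ are linear, and \eqref{lin1} gives
$\|S_\tau(U_0,f)\|_{1,0}\lesssim\|U_0\|_{\HH_1}+\|f\|_Q$ for all
$\tau\in[0,\tau_0]$. So it is enough to consider a dense set of pairs $(U_0,f)$.
Take $U_0\in V^3$ and $f\in C_c^\infty((0,\infty);V)$, where $V$ is spanned by
finitely many eigenfunctions of $A$. Then $y=S_0(U_0,f)$ is a smooth $V$-valued
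function on $[0,\infty)$. All its derivatives decay exponentially, since for
$\lambda>0$ the roots of $\xi^2+\delta\lambda\xi+c^2\lambda$ have negative real
parts. As $L_\tau y=f+\tau(y_{ttt}+c^2Ay_t)$, we have
\[
S_\tau(U_0,f)-y=S_\tau\big((0,0,u_2-y_{tt}(0)),\,-\tau(y_{ttt}+c^2Ay_t)\big).
\]
By \eqref{lin1}, the norm of the right side is $O(\sqrt\tau)$.
\end{proof}

\begin{proof}[\bf Proof of part b)]
Recall that $u=S_\tau(U_0,f^\tau)$ and $v=S_0(U_0,f^0)$. By linearity,
\[
x=S_\tau(0,f^\tau-f^0)+\big(S_\tau(U_0,f^0)-S_0(U_0,f^0)\big).
\]
Since $f^\tau-f^0=k((u+v)x)_{tt}$, the bounds \eqref{lin1} and \eqref{prod} give
$\|S_\tau(0,f^\tau-f^0)\|_{1,0}\lesssim\eps\|x\|_{1,0}$. The norm $\|x\|_{1,0}$ is
finite by \eqref{usmall}, so for small $\eps$,
\[
\|x\|_{1,0}\leq2\,\|S_\tau(U_0,f^0)-S_0(U_0,f^0)\|_{1,0}.
\]
The source $f^0\in L^2(Q)$ does not depend on $\tau$, so the right side tends to
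zero by Lemma \ref{linconv}. This proves the claim, because
$\sup_t\big(\|Ax(t)\|_2^2+\|\nabla x_t(t)\|_2^2\big)\leq\|x\|_{1,0}^2$.
\end{proof}

\end{document}
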